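\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\Oo{{\mathcal O}}
\def\Mb{\overline{M}}
\def\sm{{\operatorname{sm}}}
\def\Sym{\operatorname{Sym}}
\def\Alb{\operatorname{Alb}}
\def\Alg{\operatorname{Alg}}
\def\NS{\operatorname{NS}}
\def\ch{\operatorname{ch}}
\def\Td{\operatorname{Td}}
\def\pr{\operatorname{pr}}
\def\rank{\operatorname{rank}}
\def\Coker{\operatorname{Coker}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Orbifolds with few Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cohomology classes come from algebraic vector
bundles on symmetric powers and on coarse moduli spaces. On
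$\Sym^n\PP^2$ only the powers of the hyperplane class do. In a stable
range, the answer is given by divisors and the Albanese variety for
$\Sym^nY$, by the powers of $\lambda$ for $A_g$, and by divisors for
$\Mb_g$, after restriction to the curves with a component of large
genus. In particular, most algebraic cycles on these orbifolds are not
accounted for by vector bundles, even rationally.
\end{abstract}

\maketitle

\section{Introduction}

Which algebraic cycles on an orbifold $X$ come from vector bundles on
$X$? Since $X$ satisfies rational Poincar\'e duality, the expected
answer was that all of them do: the map $K_0(X)\to G_0(X)$ from vector
bundles to coherent sheaves was conjectured to be a rational
isomorphism (see \cite[Section 7.12]{C}). Gubeladze \cite{G} refuted
injectivity by constructing projective simplicial toric varieties for
which the kernel is huge. Rational surjectivity does hold for
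simplicial toric varieties, by Brion and Vergne \cite{BV}. It also
holds for isolated quotient singularities, by Pavic and Shinder, who
ask whether it holds in general \cite[Theorem 2.23, Remark 2.26]{PS}.

A projective simplicial toric variety has a special feature: divisors
generate its rational cohomology. We show that on the classical
orbifolds which lack this feature, vector bundles provide essentially
\emph{nothing beyond divisors}.

To be precise, let $C^p(X)\subset H^{2p}(X,\QQ)$ be the graded pieces
of the $\QQ$-algebra generated by the Chern classes of all algebraic
vector bundles on $X$. The following statements are proved below.

\begin{enumerate}
\item If $Y$ is any smooth projective variety and $n\geq2p$, then
$C^p(\Sym^nY)$ is the degree $p$ part of the algebra generated by the
divisors and by the algebraic classes of $\Alb(Y)$
(Theorem \ref{sym}).
\item For $\Sym^n\PP^N$ we find $C^p$ for all $n$, $N$ and $p$
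(Theorem \ref{pn}). For $N=2$ it is always spanned by the $p$th power
of the hyperplane class, and the cokernel of $K_0\to G_0$ has rank
$\binom n2$.
\item For the moduli space of principally polarized abelian varieties,
$C^p(A_g)=\QQ\lambda^p$ when $g\geq4p+4$ (Theorem \ref{ag}).
\item The image of $C^p(\Mb_g)$ in $H^{2p}(M_g,\QQ)$ is
$\QQ\lambda^p$ when $g\geq6p+3$. Thus of the stable ring
$\QQ[\kappa_1,\kappa_2,\ldots]$ only $\QQ[\kappa_1]$ is reached. For
$g$ large compared with $p$ and $m$, the image of $C^p(\Mb_g)$ on the
open set of curves having a component of geometric genus $\geq g-m$
consists of the polynomials of degree $p$ in
$\lambda,\delta_0,\ldots,\delta_m$ (Theorem \ref{main}).
\end{enumerate}

In each case we determine more, namely all cohomology classes that can
be pulled back from a smooth projective variety. No algebraicity or
tautological hypothesis is imposed on them. The negative answer to the
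question of Pavic and Shinder is a by-product. Geometric consequences
are collected in Corollary \ref{plane}.

The closest earlier work is that of Arapura and Kang \cite{AK} and of
Arapura, Chen and Kang \cite{ACK}. They observed that classes pulled
back from smooth varieties are constrained by coming from K\"ahler
differentials, and used this to exhibit Hodge classes on singular
varieties which are not combinations of Chern classes. Our Lemma
\ref{basic} is an explicit form of this constraint along the fixed
locus of a transposition. The underlying local phenomenon, that
invariant forms need not be K\"ahler forms on the quotient, is studied
in \cite{SS}. What is new here is that one elementary identity of this
kind is strong enough to determine the entire ring.

We fix some conventions. Varieties are complex, irreducible and
quasi-projective, and an \emph{orbifold} is a variety with quotient
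singularities. The symbols $A_g$, $M_{g,r}$ and $\Mb_{g,r}$ denote
coarse spaces; their cohomology is identified with that of the stacks.
Cohomology and N\'eron--Severi groups have rational coefficients unless
stated otherwise. As in \cite{ACK}, the \emph{smooth center}
$H^*_\sm(X)\subset H^*(X)$ consists of the classes $\varphi^*w$, where
$\varphi:X\to W$ is a morphism to a smooth projective variety and
$w\in H^*(W)$. Taking products of the $W$ shows that it is a graded
subalgebra. After a twist by a very ample line bundle, any vector
bundle is pulled back from a Grassmannian. Hence
$C^p(X)\subset H^{2p}_\sm(X)$. The Adams operations show that $C^*(X)$
is the image of $\ch:K_0(X)_\QQ\to H^*(X)$.

\section{Basic identity}

The cohomology of a projective orbifold $Y$ is pure and embeds in the
cohomology of a resolution of $Y$ \cite[8.2.4, 8.2.5]{D}. For
$u\in\CC$ let $[u]$ be the ring endomorphism of $H^*(Y,\CC)$ that
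multiplies $H^{a,b}(Y)$ by $u^a$, with $0^0=1$. Given a second
projective orbifold $T$, we get ring homomorphisms
\begin{gather*}
\Phi_{u,v}:H^*(Y\times Y\times T,\CC)\to H^*(Y\times T,\CC),\\
\Phi_{u,v}(x\otimes y\otimes z)=([u]x\cdot[v]y)\otimes z.
\end{gather*}
A morphism $f:Y\times Y\times T\to X$ with $f(y,y',t)=f(y',y,t)$ will
be called a \emph{symmetric configuration} in $X$.

\begin{lemma}\label{basic}
Let $f$ be a symmetric configuration in $X$ and
$\alpha\in H^*_\sm(X)$. Then $\Phi_{u,v}(f^*\alpha)$ depends only on
$u+v$.
\end{lemma}

\begin{proof}
We may assume that $X$ is smooth and projective. Pull-back to
resolutions of $Y$ and $T$ is injective and commutes with $\Phi_{u,v}$,
so we may also assume that $Y$ and $T$ are smooth. Let
$\Delta:Z=Y\times T\to P=Y\times Y\times T$ be the diagonal. Define a
map of vector bundles
$$
\phi_{u,v}:T_Z\to\Delta^*T_P,\qquad(\xi,\eta)\mapsto(u\xi,v\xi,\eta).
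$$
The exterior powers of its transpose give maps
$$
H^b(P,\Omega^a_P)\to H^b(Z,\Delta^*\Omega^a_P)\to H^b(Z,\Omega^a_Z).
$$
Together they form a ring homomorphism. It agrees with $\Phi_{u,v}$ on
the classes coming from each of the three factors of $P$, so it equals
$\Phi_{u,v}$.

Consequently, for $w\in H^b(X,\Omega^a_X)$ the class
$\Phi_{u,v}(f^*w)$ is the image of
$(f\Delta)^*w\in H^b(Z,(f\Delta)^*\Omega^a_X)$ under the $a$th exterior
power of the transpose of $df\circ\phi_{u,v}$. By symmetry,
$df(\xi,0,0)=df(0,\xi,0)$ along $\Delta$. Therefore
$df\circ\phi_{u,v}(\xi,\eta)=df((u+v)\xi,0,\eta)$, which depends only
on $u+v$.
\end{proof}

The lemma will usually be contradicted by the fact that $u^a+v^a$ is
not a function of $u+v$ when $a\geq2$. For this it is enough to compare
$(u,v)=(1,1)$ with $(2,0)$.

Fix $n\geq2$ and take $T=Y^{n-2}$. For $x\in H^*(Y)$ put
$s(x)=\sum_i\pr_i^*x\in H^*(Y^n)$. Let
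$$
I=H^{>0}(Y),\qquad V=H^1(Y)\oplus\big(H^2(Y)\cap H^{1,1}(Y)\big).
$$
We have $H^*(Y^n)=\bigoplus_JI^{\otimes J}$, the sum being over the
subsets $J\subset\{1,\ldots,n\}$. The \emph{length} of a class is the
largest $|J|$ for which its component is nonzero. Suppose $\alpha$ is
$S_n$-invariant of length at most $m\leq n$. Then its components with
$|J|=m$ are copies of a single tensor $\alpha_m\in I^{\otimes m}$,
which is $S_m$-invariant with the usual signs. Consider the linear map
$$
\pi:V^{\otimes m}\to H^*(Y^n)^{S_n},\qquad
x_1\otimes\cdots\otimes x_m\mapsto s(x_1)\cdots s(x_m).
$$
If $\beta$ is invariant, then $\pi(\beta)$ has length at most $m$ and
$\pi(\beta)_m=m!\,\beta$.

The next argument is modelled on the search for primitive elements in
a Hopf algebra.

\begin{proposition}\label{prim}
Let $\alpha\in H^k(Y^n)^{S_n}$ have length $m$ and satisfy
$\Phi_{1,1}\alpha=\Phi_{2,0}\alpha$. Assume either that $k\leq n$, or
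that $H^1(Y)=0$ and $k<2n$. Then $\alpha_m\in V^{\otimes m}$, and
$\alpha$ is a polynomial in the classes $s(x)$, $x\in V$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. If $m=n$, the assumptions force $k=n$, and
then $\alpha_m\in H^1(Y)^{\otimes m}$.

Let $1\leq m\leq n-1$. Consider the component of
$\Phi_{u,v}\alpha\in H^*(Y^{n-1},\CC)$ that has positive degree exactly
in the first $m$ factors. Only the subsets
$$
\{1,3,\ldots,m+1\},\qquad\{2,3,\ldots,m+1\},\qquad\{1,2,\ldots,m+1\}
$$
can contribute to it, and the last one is too large. So this component
equals $\big(([u]+[v])\otimes1\big)\alpha_m$. Since $2^a+0^a\neq2$ for
$a\geq2$, the first tensor factor of $\alpha_m$ involves only the
spaces $H^{a,b}$ with $a\leq1$. As $\alpha_m$ is rational, complex
conjugation gives $b\leq1$ as well. Thus every contraction of
$\alpha_m$ with a rational linear form on $I^{\otimes(m-1)}$ lies in
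$V$, that is, $\alpha_m\in V\otimes I^{\otimes(m-1)}$. By symmetry,
$\alpha_m\in V^{\otimes m}$.

For $x\in H^{a,b}$ we have
$\Phi_{u,v}s(x)=(u^a+v^a)\,x\otimes1+1\otimes s(x)$. Hence the ring
homomorphisms $\Phi_{1,1}$ and $\Phi_{2,0}$ agree on the algebra
generated by $s(V)$. The class $\alpha-\pi(\alpha_m)/m!$ therefore
satisfies the hypotheses and has smaller length. We conclude by
induction.
\end{proof}

\section{Noncomplete case}

Let $\EE$ be the Hodge bundle on the moduli stack of principally
polarized abelian varieties, and put
$e_i=i!\ch_i(\EE)\in H^{2i}(A_g)$. A power of $\det\EE$ descends to
$A_g$, so $\lambda=e_1$ belongs to $C^1(A_g)$. By Borel's theorem, in
degrees less than $g$ the ring $H^*(A_g)$ agrees with the polynomial
ring $\QQ[e_1,e_3,e_5,\ldots]$ (\cite{Bo}; see also \cite{GHT}).

Our test varieties are compact ball quotients, carrying families
constructed by Shimura \cite{Sh}.

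\begin{lemma}\label{ball}
For every odd $i$ there is a smooth projective variety $Y_i$ of
dimension $i$ with a family of principally polarized abelian varieties
of dimension $2i+2$ such that $\int_{Y_i}e_i\neq0$.
\end{lemma}

\begin{proof}
Let $F=\QQ(\zeta_5)$ and give $R=F^{i+1}$ the hermitian form
$\langle1,\ldots,1,-\sqrt5\rangle$. Its signature is $(i,1)$ at one
infinite place, and it is definite at the other. Multiplying it by a
nonzero imaginary element of $F$ and taking the trace, we get a
symplectic form $\omega$ on the $\QQ$-space $R$. Choose a self-dual
lattice for $\omega$, and a torsion-free subgroup $\Gamma$ of finite
index in its stabilizer in the special unitary group. The hermitian
form is anisotropic. Hence the quotient $Y_i$ of the $i$-dimensional
ball by $\Gamma$ is compact. It is smooth, with ample canonical bundle.

Write
$R_\CC=R_\sigma\oplus R_{\bar\sigma}\oplus R_\tau\oplus R_{\bar\tau}$
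according to the embeddings of $F$. We label them so that the Riemann
form $\sqrt{-1}\,\omega(x,\bar x)$ has signature $(1,i)$ on $R_\sigma$
and is positive on $R_\tau$. The ball is the set of positive lines
$L\subset R_\sigma$. Let
$L^\perp\subset R_{\bar\sigma}=R_\sigma^\vee$ be the annihilator of
$L$. Then $L\oplus L^\perp\oplus R_\tau$ is a positive Lagrangian
subspace. These subspaces define the family and form its Hodge bundle.

Flat bundles have trivial rational Chern classes, and
$L^\perp=(R_\sigma/L)^\vee$. With $x=c_1(L)$ we find
$\ch(\EE)=2i+2+\exp(x)-\exp(-x)$, so $e_i=2x^i$. Finally, the tangent
bundle is $L^\vee\otimes(R_\sigma/L)$. Hence $(i+1)x$ is the canonical
class and $x^i\neq0$.
\end{proof}

\begin{theorem}\label{ag}
If $g\geq4p+4$, then $H^{2p}_\sm(A_g)=C^p(A_g)=\QQ\lambda^p$.
\end{theorem}

\begin{proof}
Write $\alpha\in H^{2p}_\sm(A_g)$ as a polynomial in the $e_i$. After
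subtracting a multiple of $\lambda^p$ we may assume that $e_1^p$ does
not occur. Suppose the polynomial is nonzero. Among the monomials that
occur, choose one, $e_{i_1}\cdots e_{i_m}$, with the largest number $m$
of factors. Let $c\neq0$ be its coefficient. We may assume
$i:=i_1\geq3$.

Put $Y=Y_i$ and $T=Y_{i_2}\times\cdots\times Y_{i_m}$. The product of
the families over $Y\times Y\times T$ has relative dimension
$2p+2m+2i+2$. This is at most $4p+4$, because $m\leq p-i+1$. After
multiplying by a constant factor we get a symmetric configuration $f$
in $A_g$, and
$$
\Phi_{u,v}(f^*e_j)=(u^j+v^j)\,e_j(Y)+e_j(Y_{i_2})+\cdots+e_j(Y_{i_m}).
$$
Integrate $\Phi_{u,v}(f^*\alpha)$ over $Y\times T$, which is a product
of $m$ varieties of positive dimension. A monomial with fewer than $m$
factors contributes zero. A monomial with $m$ factors contributes only
if its indices are $i_1,\ldots,i_m$ up to order. The integral is thus a
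positive integer multiple of
$$
c\,(u^i+v^i)\prod_{l=1}^m\int_{Y_{i_l}}e_{i_l}.
$$
This contradicts Lemma \ref{basic}.
\end{proof}

The conclusion also holds for Chern classes of \emph{holomorphic}
vector bundles on $A_g$. Indeed, $f$ factors through the projective
variety $\Sym^2Y\times T$, on which such bundles become algebraic.

\section{Symmetric powers}

We identify $H^*(\Sym^nY)$ with $H^*(Y^n)^{S_n}$, $n\geq2$. The
quotient map $Y\times Y\times Y^{n-2}\to\Sym^nY$ is a symmetric
configuration. For smooth projective $Y$ we have
$V=H^1(Y)\oplus\NS(Y)$. Let $\sigma:\Sym^nY\to A=\Alb(Y)$ be the sum of
the Albanese maps. Then $\sigma^*x=s(x)$ for $x\in H^1(A)=H^1(Y)$. For
a line bundle $L$ on $Y$ the bundle $L^{\boxtimes n}$ descends to
$\Sym^nY$. So $s(D)\in C^1(\Sym^nY)$ for $D\in\NS(Y)$.

\begin{theorem}\label{sym}
Let $Y$ be a smooth projective variety.

(a) For $k\leq n$ the space $H^k_\sm(\Sym^nY)$ is spanned by the
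monomials of degree $k$ in the classes $s(x)$, where
$x\in H^1(Y)$ or $x\in\NS(Y)$.

(b) For $2p\leq n$ the space $C^p(\Sym^nY)$ is spanned by the products
$\sigma^*(\gamma)s(D_1)\cdots s(D_j)$, where $D_1,\ldots,D_j\in\NS(Y)$
and $\gamma$ is an algebraic class of codimension $p-j$ on $\Alb(Y)$.
\end{theorem}

\begin{proof}
The listed classes lie in the stated spaces by the remarks above,
because algebraic classes on the smooth variety $A$ lie in $C^*(A)$.
The other inclusion in (a) follows from Lemma \ref{basic} and
Proposition \ref{prim}.

Let $\alpha\in C^p(\Sym^nY)$ have length $m$. By induction on $m$ it is
enough to show that $\pi(\alpha_m)$ is a combination of the products in
(b). The class $\alpha$ is algebraic on $Y^n$. So is $\alpha_m$ on
$Y^m$: it is obtained by restricting to $Y^m$ and applying
$(1-\varepsilon)^{\otimes m}$, where $\varepsilon$ is the pull-back
along a constant map $Y\to Y$. By Proposition \ref{prim}, each term of
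$\alpha_m$ has $j=2p-m$ factors in $\NS(Y)$ and $i=m-j$ factors in
$H^1(Y)$. Fix a basis $D_1,\ldots,D_\rho$ of $\NS(Y)$. Write the
component of $\alpha_m$ in $H^1(Y)^{\otimes i}\otimes\NS(Y)^{\otimes j}$
as
$$
\sum_r\beta_r\otimes D_{r_1}\otimes\cdots\otimes D_{r_j},\qquad
r=(r_1,\ldots,r_j).
$$
By symmetry,
$\pi(\alpha_m)=\binom mj\sum_r\sigma^*(\gamma_r)s(D_{r_1})\cdots
s(D_{r_j})$. Here $\gamma_r\in H^i(A)$ is the image of $\beta_r$ under
multiplication in $H^*(A)$. It remains to see that $\gamma_r$ is
algebraic.

There are rational $1$-cycles on $Y$ dual to $D_1,\ldots,D_\rho$.
Integrating $\alpha_m$ over products of these in the last $j$ factors
shows that $\beta_r$ is algebraic on $Y^i$. Next, the identification
$H^1(Y)\to H^1(A)$ is induced by an algebraic correspondence. Indeed,
with $d=\dim Y$, it is the hard Lefschetz isomorphism
$H^1(Y)\to H^{2d-1}(Y)$ followed by a morphism of Hodge structures
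$H^{2d-1}(Y)(d-1)\to H^1(A)$. The latter is given by a divisor class on
$Y\times A$, by the Lefschetz $(1,1)$-theorem. Thus $\beta_r$ is
algebraic on $A^i$, and $\gamma_r$ is its restriction to the diagonal.
\end{proof}

For projective spaces no restriction on the degree is needed. We first
recall two consequences of the singular Riemann--Roch theorem
\cite[Theorem 18.3, Corollary 18.3.2]{F}. Let $X$ be a projective
orbifold. There is an isomorphism $\tau:G_0(X)_\QQ\to A_*(X)_\QQ$ that
sends a vector bundle $E$ to $\ch(E)\cap\Td(X)$. For a closed subscheme
$Z$ of pure dimension it sends $\Oo_Z$ to $[Z]$ plus lower terms; in
particular $\Td(X)=[X]+\cdots$. By Poincar\'e duality, the cap product
with $\Td(X)$ is injective on $H^*(X)$. Let $\Alg^*(X)\subset H^*(X)$ be
the span of the classes of subvarieties. We obtain
\begin{equation}\label{rr}
\rank\Coker\big(K_0(X)\to G_0(X)\big)\geq\dim\Alg^*(X)-\dim C^*(X),
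\end{equation}
with equality if $A_*(X)_\QQ$ injects into homology. Furthermore, call
a closed subscheme $Z$ \emph{perfect} if $\Oo_Z$ has a finite resolution
by vector bundles on $X$. Regularly embedded subschemes are perfect,
and so are those which miss the singular locus. If $Z$ is perfect of
pure codimension $p$, then $[Z]=\ch_p(\Oo_Z)\in C^p(X)$.

Let $h_1,\ldots,h_n$ be the hyperplane classes on $(\PP^N)^n$ and put
$h=h_1+\cdots+h_n$. This is the hyperplane class of the Chow embedding
of $\Sym^n\PP^N$. The space $H^{2p}(\Sym^n\PP^N)$ has a basis formed by
the orbit sums $m_a$ of the monomials $h_1^{a_1}\cdots h_n^{a_n}$ with
$0\leq a_i\leq N$ and $\sum a_i=p$. Call the vector $a$ \emph{disjoint}
if $a_i+a_j>N$ for all $i\neq j$.

\begin{theorem}\label{pn}
For all $n\geq2$, $N\geq1$ and $p\geq0$,
$$
H^{2p}_\sm(\Sym^n\PP^N)=C^p(\Sym^n\PP^N)=
\QQ h^p+\sum_{a\ \mathrm{disjoint}}\QQ m_a.
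$$
\end{theorem}

\begin{proof}
If $a$ is disjoint, then general linear subspaces $L_i\subset\PP^N$ of
codimension $a_i$ are pairwise disjoint. The image of
$L_1\times\cdots\times L_n$ then lies in the smooth locus of
$\Sym^n\PP^N$, so it is perfect. Its class is a positive multiple of
$m_a$. Hence the right-hand side is contained in $C^p$.

Conversely, write a class in $H^{2p}_\sm$ as
$$
\alpha=\sum_ac(a)\,\frac{h_1^{a_1}\cdots h_n^{a_n}}{a_1!\cdots a_n!},
$$
where $c$ is a symmetric function of $a$. Fix $a_3,\ldots,a_n$ such
that $r=p-a_3-\cdots-a_n$ satisfies $0\leq r\leq N$. The identity
$\Phi_{u,v}\alpha=\Phi_{u+v,0}\alpha$ of Lemma \ref{basic} gives
$$
\sum_{a_1+a_2=r}c(a_1,a_2,a_3,\ldots)\,
\frac{u^{a_1}v^{a_2}}{a_1!\,a_2!}=
c(r,0,a_3,\ldots)\,\frac{(u+v)^r}{r!}.
$$
Thus $c$ does not change when two entries whose sum is at most $N$ are
replaced by two others with the same sum.

If $a$ is not disjoint, one such move produces a zero entry, which we
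may put in the first position. In its presence a unit can be
transferred from any positive entry $b$ to any other entry $b'<N$:
$$
(0,b,b')\to(1,b-1,b')\to(0,b-1,b'+1).
$$
These transfers connect all vectors with first entry $0$ and sum $p$.
So $c$ is constant on the vectors that are not disjoint. Since $h^p$
corresponds to the constant function $c=p!$, the theorem follows.
\end{proof}

\begin{corollary}\label{plane}
Let $X=\Sym^n\PP^2$, $n\geq2$. Then
$H^*_\sm(X)=C^*(X)=\QQ[h]/(h^{2n+1})$. Moreover:

(a) the cokernel of $K_0(X)\to G_0(X)$ has rank $\binom n2$;

(b) a nonempty perfect subscheme of pure codimension $p$ meets every
closed subvariety of dimension at least $p$;

(c) every morphism from $X$ to a Grassmannian of subspaces of $\CC^l$,
$l\leq2n$, is constant;

(d) two cycles of the same dimension and degree are numerically
equivalent in the sense of \cite[Definition 19.1]{F}.
\end{corollary}

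\begin{proof}
Up to order, the only disjoint vectors are $(2,\ldots,2)$ and
$(1,2,\ldots,2)$. In their degrees the cohomology is one-dimensional
and spanned by a power of $h$. This proves the first assertion. It also
proves (d), since numerical equivalence is defined by pairing with
polynomials in Chern classes.

We have $A_*(X)_\QQ=A_*((\PP^2)^n)_\QQ^{S_n}=H_*(X)$
\cite[Example 1.7.6]{F}, a space of dimension $\binom{n+2}2$. By
(\ref{rr}) the rank in (a) is $\binom{n+2}2-(2n+1)=\binom n2$. In (b)
the class of the subscheme is a nonzero multiple of $h^p$, and $h$ is
ample. In (c) the total Chern classes of the universal subbundle and
quotient bundle pull back to polynomials in $h$. Their product is $1$,
and their degrees add up to at most $l\leq2n$. So the product is
already $1$ in $\QQ[h]$, and both are constant. The Pl\"ucker class
then pulls back to zero.
\end{proof}

The bound in (c) is sharp, as $X$ has a finite projection onto
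$\PP^{2n}$.

\section{Stable curves}

We use the Arbarello--Cornalba classes $\kappa_i$, which are additive
under gluing maps. The classes $\lambda$ and $\delta_a$ lie in
$C^1(\Mb_g)$, and $\kappa_1=12\lambda$ on $M_g$; see \cite{ACG}. Let
$M^1_{h,r}$ be the space of smooth curves of genus $h$ with $r$ marked
points and a nonzero tangent vector at one further point. Put
$M_h^1=M^1_{h,0}$. Three known facts are needed.

\smallskip

(S) If $3k\leq2h-2$, then in degrees at most $k$ both $H^*(M_{h,r})$
and $H^*(M^1_{h,r})$ agree with
$\QQ[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_r]$. This is the
Madsen--Weiss theorem \cite{MW}, combined with Harer stability in the
range given in \cite{W}, and with \cite{L} for the marked points.

(P) Consider a family of nodal curves glued from smooth pointed curves,
with nonzero tangent vectors chosen at the points being glued. Its
classifying map to $\Mb_{G,r}$ is homotopic to a map into $M_{G,r}$,
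by opening the nodes \cite[Chapter X]{ACG}. So a class on $\Mb_{G,r}$
that vanishes on $M_{G,r}$ pulls back to zero on the base of the
family.

(D) $H^1(\Mb_{h,1})=0$, and $H^2(\Mb_{h,1})$ is spanned by
$\lambda,\psi,\delta_0,\ldots,\delta_{h-1}$. Here, for $a>0$, the class
$\delta_a$ is that of the curves with an unmarked tail of genus $a$
\cite{AC}.

\smallskip

For $2m<g$ let $U_m\subset\Mb_g$ be the open set of curves with an
irreducible component of geometric genus at least $g-m$. Thus
$U_0=M_g$. For $h<g$ let $\iota:\Mb_{h,1}\to\Mb_g$ be the map attaching
a fixed smooth pointed curve of genus $g-h$. Any other stable pointed
curve of genus $g-h$ gives a homotopic map.

The proof of the next lemma uses the Euler class argument of Atiyah and
Bott \cite{AB}. A similar partition of $\Mb_g$ appears in \cite{P}.

\begin{lemma}\label{detect}
Let $2m<g$, $h<g$ and $3k\leq2(h-m)-2$. If $\alpha\in H^k(\Mb_g)$ and
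$\iota^*\alpha=0$, then $\alpha$ vanishes on $U_m$.
\end{lemma}

\begin{proof}
We work on the smooth stacks. A curve in $U_m$ has a unique \emph{main}
component, of geometric genus $G\geq g-m$. Let $r$ be the number of
points of its normalization that lie over nodes. Some of these points
are glued in pairs, and connected stable pointed curves are attached at
the others. The \emph{type} of the curve records $G$, this pattern of
gluing, and the arithmetic genera of the attached curves. There are
finitely many types.

The curves of one type form a smooth locally closed substack $S$.
Locally it is the locus where the nodes on the main component persist.
Gluing gives a finite \'etale cover
$$
q:M_{G,r}\times K\to S,
$$
where $K$ is a product of spaces of stable pointed curves. When the
type changes under specialization inside $U_m$, either $G$ drops, or
marked points of the main component collide and $r$ drops. Order the
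types by lexicographically decreasing $(G,r)$. Then each $S$ is closed
in the open set $U'$ formed by $S$ and its predecessors. By induction,
assume that $\alpha$ vanishes on $U'\setminus S$.

First we show that $q^*\alpha=0$. Put $G'=G-(g-h)\geq h-m$. By (S) we
can write $q^*\alpha=\sum_jP_j(\kappa,\psi)\otimes z_j$, where the
$z_j$ form a homogeneous basis of $H^*(K)$. Attaching the fixed curve
of genus $g-h$ gives a map $M^1_{G',r}\to\Mb_{G,r}$. The composite
$$
M^1_{G',r}\times K\to\Mb_{G,r}\times K\to\Mb_g
$$
factors through $\iota$, so it kills $\alpha$. By (P) and the K\"unneth
formula, it takes $\alpha$ to $\sum_jP_j(\kappa,\psi)\otimes z_j$.
Since (S) applies in genus $G'$, all the $P_j$ are zero.

By the Gysin sequence, $\alpha|_{U'}$ is the push-forward of a class
$\beta$ on $S$. Hence $0=q^*\alpha=e\cdot q^*\beta$, where $e$ is the
Euler class of the normal bundle. It is the product of the classes
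$-\psi-\psi'$ over the nodes on the main component, and in each factor
at least one term comes from $M_{G,r}$. So the component of $e$ in
$\QQ[\kappa,\psi]\otimes H^0(K)$ is nonzero. Looking at the terms of
lowest degree on $K$, we see that $e$ is not a zero divisor in
$\QQ[\kappa,\psi]\otimes H^*(K)$. By (S), $q^*\beta=0$. Thus $\beta=0$
and $\alpha|_{U'}=0$.
\end{proof}

For $g=2h+h'$ with $h,h'\geq1$ there is a symmetric configuration
\begin{equation}\label{xi}
\xi:\Mb_{h,1}\times\Mb_{h,1}\times\Mb_{h',1}\to\Mb_g.
\end{equation}
It attaches the three curves to three points of $\PP^1$. It is
symmetric because an automorphism of $\PP^1$ exchanges the first two
points and fixes the third.

\begin{theorem}\label{main}
Let $p\geq2$ and $m\geq0$.

(a) If $g\geq6p+3$, then both $H^{2p}_\sm(\Mb_g)$ and $C^p(\Mb_g)$ have
image $\QQ\lambda^p$ in $H^{2p}(M_g)$.

(b) If $g>(p+1)(m+3p+1)$, then in degrees at most $2p$ both
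$H^*_\sm(\Mb_g)$ and $C^*(\Mb_g)$ have as their image in $H^*(U_m)$ the
algebra generated by $\lambda,\delta_0,\ldots,\delta_m$.
\end{theorem}

\begin{proof}
In both parts only the upper bound for $H^*_\sm$ needs proof.

(a) Let $\alpha\in H^{2p}_\sm(\Mb_g)$. By (S), $\alpha$ agrees on $M_g$
with a polynomial $P(\kappa_1,\kappa_2,\ldots)$. Suppose that
$\partial P/\partial\kappa_i\neq0$ for some $i\geq2$. Use the
configuration (\ref{xi}) with
$$
h=3i+1,\qquad h'=g-2h\geq3(p-i)+1.
$$
Let $\rho:H^*(\Mb_{h,1})\to H^*(M_h^1)$ and
$\rho':H^*(\Mb_{h',1})\to H^*(M_{h'}^1)$ be the pull-backs. By (P), the
class $\xi^*(\alpha-P(\kappa))$ is killed by
$\rho\otimes\rho\otimes\rho'$. The kernel of $\rho$ is an ideal and a
Hodge substructure \cite{D}, so its complexification is stable under
every $[u]$. Therefore $\Phi_{u,v}$ maps the kernel of
$\rho\otimes\rho\otimes\rho'$ into the kernel of $\rho\otimes\rho'$. It
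follows that
$$
(\rho\otimes\rho')\,\Phi_{u,v}(\xi^*\alpha)=
P\big(\ldots,(u^j+v^j)\,\kappa_j\otimes1+1\otimes\kappa_j,\ldots\big).
$$
Take the component in $H^{2i}(M^1_h)\otimes H^{2p-2i}(M^1_{h'})$. Both
factors are in the range of (S), so the monomials in the $\kappa_j$
form bases. The coefficient of the monomial $\kappa_i$ in the first
factor is $(u^i+v^i)\,\partial P/\partial\kappa_i$. This contradicts
Lemma \ref{basic}. Hence $P$ is a multiple of $\kappa_1^p$.

(b) Let $\alpha\in H^k_\sm(\Mb_g)$, $k\leq2p$. Put
$$
n=p+1,\qquad h=m+3p+1,\qquad Y=\Mb_{h,1},\qquad g_0=g-nh\geq1.
$$
Each point $c\in\Mb_{g_0,n}$ defines a gluing map
$\xi_c:Y^n\to\Mb_g$. Since $\Mb_{g_0,n}$ is connected, the class
$\xi_c^*\alpha$ does not depend on $c$. Permuting the marked points of
$c$ then shows that it is $S_n$-invariant.

Choose $c$ so that its first two marked points lie on a rational
component with exactly three special points. Then $\xi_c$ is a
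symmetric configuration. By Lemma \ref{basic}, fact (D) and Proposition
\ref{prim}, the class $\xi_c^*\alpha$ is a polynomial in the $s(x)$,
$x\in H^2(Y)$. Restricting to the first factor, we find that
$\iota^*\alpha$ is a polynomial in $H^2(Y)$.

As $g>2h$, the map $\iota^*$ takes
$\lambda,\delta_0,\ldots,\delta_{h-1}$ to the classes with the same
names, and it takes $\delta_h$ to $-\psi$. By (D) there is therefore a
polynomial $Q$ in $\lambda,\delta_0,\ldots,\delta_h$ such that
$\iota^*(\alpha-Q)=0$. Since $3k\leq6p=2(h-m)-2$, Lemma \ref{detect}
gives $\alpha=Q$ on $U_m$. Finally, for $m<a\leq h$ the divisor of the
class $\delta_a$ misses $U_m$.
\end{proof}

The proof uses compact families in the boundary. We do not know whether
part (a) remains true for vector bundles defined only on $M_g$.

For individual classes the obstruction is visible far outside the
stable range.

\begin{example}
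Let $g\geq5$ and use (\ref{xi}) with $h=2$ and $h'=g-4$. The component
of $\Phi_{u,v}(\xi^*\kappa_2)$ in $H^4(\Mb_{2,1})\otimes H^0$ is
$(u^2+v^2)\kappa_2$. It is a nonzero polynomial in $u,v$, because
$\kappa_2$ has degree $1/24$ on $\Mb_{1,2}$, which maps to the
boundary. Similarly, let $\lambda_p=c_p(\EE)$ with $3\leq p\leq g-1$.
The component of $\Phi_{u,v}(\xi^*\lambda_p)$ in
$H^6(\Mb_{2,1})\otimes H^{2p-6}(\Mb_{g-4,1})$ is
$$
uv(u+v)\,\lambda_1\lambda_2\otimes\lambda_{p-3}.
$$
The class $\lambda_1\lambda_2$ has degree $1/5760$ on $\Mb_2$, and
$\lambda_{p-3}$ is nonzero on a family with $p-3$ varying elliptic
tails. Neither component is a function of $u+v$. So none of
$\kappa_2,\lambda_3,\ldots,\lambda_{g-1}$ is a rational polynomial in
Chern classes of vector bundles on the variety $\Mb_g$, and none
extends to a smooth projective variety containing $\Mb_g$.
\end{example}

\end{document}
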